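\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title{Galois groups of qKZ equations via stable envelopes}
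\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every Nakajima quiver variety the Galois group of the quantum Knizhnik-Zamolodchikov (qKZ) equation with generic parameters is generated by a torus, by ratios of Euler classes and by normalized K-theoretic stable envelopes. We deduce that it is the full general linear group for interior weight spaces of minuscule ADE spin chains (in particular for cotangent bundles of partial flag varieties), for instanton moduli spaces of rank at least two, and for every connected quiver with large framing. For these varieties all algebraic identities between vertex functions with descendants follow from the linear ones and from a single determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum Knizhnik-Zamolodchikov equations were introduced by Frenkel and Reshetikhin \cite{FR} in the representation theory of quantum affine algebras. Okounkov \cite{O} found that they also govern K-theoretic counts of quasimaps to Nakajima quiver varieties. The generating series of these counts, the vertex functions, thus form a large supply of $q$-hypergeometric functions, which satisfy qKZ equations in the equivariant parameters and dynamical equations in the K\"ahler parameters \cite{OS}.

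Much of the later work concerns identities between these functions. Aganagic and Okounkov \cite{AO} converted relative insertions into descendants. Koroteev and Zeitlin \cite{KZ} showed that the vertex of the cotangent bundle to a partial flag variety is an eigenfunction of the trigonometric Ruijsenaars-Schneider (tRS) Hamiltonians. They then used the correspondence between qKZ equations and many-body systems, which goes back to Matsuo \cite{Ma} and Cherednik \cite{Ch}, to write it as a weighted sum of vertices with relative insertions.

These identities are linear, and one would like to know whether there are any others. One would also like to know whether a scalar function, such as the weighted sum of \cite{KZ}, retains the whole qKZ system, and whether this is special to type $A$. Both questions are answered by the difference Galois group of the qKZ equation.

The general theory of these groups is well developed \cite{E,An,DV,Sa}. In particular, Etingof \cite{E} proved that the Galois group of a regular $q$-difference equation is generated by ratios of values of Birkhoff's connection matrix. Roques \cite{R1,R2} computed Galois groups of basic hypergeometric equations, in analogy with the theorem of Beukers and Heckman \cite{BH}. In geometric terms this concerns cotangent bundles of projective spaces. We do not know of a published computation for qKZ equations which do not reduce to such equations.

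In this paper we give generators of the Galois group for an arbitrary Nakajima variety $X=\cM(\bv,\bw)$ of a quiver $Q$. We then prove that the group is $GL_N$, where $N$ is the rank of the K-theory of $X$, in each of the following cases.
\begin{itemize}
\item[(A)] $Q$ is a Dynkin quiver of type $A$, $D$ or $E$, every framed vertex is minuscule, and $\mu=\sum\bw_i\omega_i-\sum\bv_i\alpha_i$ lies in the interior of the convex hull of the Weyl orbit of $\lambda=\sum\bw_i\omega_i$.
\item[(B)] $Q$ is the Jordan quiver, $\bv\ge1$ and $\bw\ge 2$. Thus $X$ is a moduli space of framed torsion free sheaves on the plane of rank at least two.
\item[(C)] $Q$ is any connected quiver, possibly with loops and multiple edges, and $\bw_i>2\bv_i>0$ for all $i$.
\end{itemize}
In type $A$ all vertices are minuscule. For dominant $\mu$ the condition in (A) says that all $\bv_i$ are positive, and for partial flags it says that all steps of the flag are nonzero. In case (C) the torus fixed points need not be isolated.

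It follows that in these cases the $N$ components of the vertex function are algebraically independent, that the matrix elements of the capping operator satisfy exactly one algebraic relation, and that \emph{every} nonzero weighted sum of components turns the qKZ system into an equivalent scalar equation.

All parameters in this paper are independent variables, and we make no claim about their resonant values. Outside the cases (A)--(C) we obtain generators of the group but do not identify it. Some hypothesis is needed: a disconnected quiver gives a tensor product of equations, and for one-dimensional framing the framing torus acts trivially on $X$.

The paper is organized in the following way. Section \ref{Sec:Review} collects the facts about stable envelopes, quasimap counts and Galois groups which we use. In Section \ref{Sec:Gen} we obtain the generators (Theorem \ref{Th:Gen}). The point is that the R-matrix does not depend on $q$, so that it can take the place of the connection matrix, and that its Gauss factors belong to the group separately.

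In Section \ref{Sec:Irr} we prove irreducibility by a localization argument. In Section \ref{Sec:GL} we use the tangent weights of $X$ to exclude all proper irreducible subgroups, which gives the main result, Theorem \ref{Th:Main}. Section \ref{Sec:Id} contains the consequences for vertex functions and for the dynamical equations.

\section{Shift Operators for Nakajima Varieties}\label{Sec:Review}

We follow \cite{O,OS}. A summary of this material can be found in Section 2 of \cite{KZ}.

\subsection{Quiver varieties and their fixed loci}
Let $X=\cM(\bv,\bw)$ be a nonempty Nakajima variety with $\bv\ne0$. We use the stability condition which requires $V=\bigoplus V_i$ to be generated by the image of the framing space $W$. The variety $X$ is smooth and connected \cite{CB}, and it has a projective map $\pi:X\to X_0$ to an affine cone.

Split $W$ into lines $W^{(1)},\dots,W^{(n)}$, which we call \emph{sites}. The \emph{type} $i_k$ of the site $k$ is the vertex to which it is attached. Let $\sA$ be the corresponding torus, with coordinates $a_1,\dots,a_n$ and basic cocharacters $\sigma_1,\dots,\sigma_n$. Let $\sT=\sA\times\sT_0$, where $\sT_0$ scales the edges and the symplectic form, the latter with weight $\hbar$. Square roots of $\hbar$ and $q$ are adjoined without comment.

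On $X^{\sA}$ we have $V=\bigoplus_k V^{(k)}$, where $V^{(k)}$ is generated by $W^{(k)}$. Its dimension vector is denoted by $\bv^{(k)}$ and its total dimension by $|\bv^{(k)}|$. The site is \emph{empty} if $V^{(k)}=0$. The locus with given $\bv^{(k)}$ is $\prod_k\cM(\bv^{(k)},e_{i_k})$. The restriction of $TX$ to it is the sum of the bundles
\begin{equation}\label{eq:Nkl}
\cN_{kl}=W^{(k)*}\,V^{(l)}_{i_k}+\hbar^{-1}\,V^{(k)*}_{i_l}\,W^{(l)}-\sum_{i,j}C_{ij}\,V^{(k)*}_i\,V^{(l)}_j
\end{equation}
of $\sA$-weight $a_l/a_k$. Here $C_{ij}$ is $(1+\hbar^{-1})\delta_{ij}$ minus the sum of the weights of the arrows $i\to j$ in the doubled quiver. It is a nonzero Laurent polynomial if $i=j$ or if $i,j$ are adjacent.

Let $\gamma$ be the cocharacter of $\sT$ which scales all maps of the doubled framed quiver with weight one. It contracts $X_0$ to the origin. At a point of $X^{\sT}$ it gives a grading in which $W$ has degree $0$ and all maps raise the degree by one. So $V$ lives in positive degrees, the degree one part of $V^{(k)}$ is the image of $W^{(k)}$, and the maps $V\to W$ vanish. A tangent vector which maps $W$ to the degree $d$ part of $V$ has $\gamma$-weight $1-d$.

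The variety $X^{\sT}$ is smooth and projective. By Kirwan surjectivity \cite{MN} and localization, the ring $H^*(X^{\sT},\Q)$ is generated by the components $\ch_d$, $d\geq0$, of the Chern characters of the $\sT$-weight summands of the bundles $V_i$. We identify this ring with rational topological K-theory.

Let $\Bbbk$ be any field containing $\Q(\sT_0,q,z)$, where $z=(z_i)$ are the K\"ahler parameters. Put
$$
\F=\Bbbk(a_1,\dots,a_n),\qquad \sK=H^*(X^{\sT},\Q)\otimes\F,\qquad N=\dim_{\F}\sK .
$$
Restriction to $X^{\sT}$ identifies the localized equivariant K-theory of $X$, and that of each $X^{\sigma_k}$, with $\sK$. We regard elements of the ring $\sK$, such as the locally constant functions $\bv^{(k)}_j$, as multiplication operators.

\subsection{Stable envelopes}
Fix a site $k$ and put $u=a_k$. A polarization and a generic rational slope define the stable envelopes $\Stab_\pm:K_{\sT}(X^{\sigma_k})\to K_{\sT}(X)$, which we view as operators on $\sK$. Let $\cN_+$ be the attracting half of the normal bundle to $X^{\sigma_k}$. We need the following properties, which are the axioms and Proposition 1 in Section 2 of \cite{OS}.

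\begin{itemize}
\item[(S1)] $\Stab_\pm(\xi)$ is supported on the closed set of points $x$ for which $\lim_{t\to0}\sigma_k(t)^{\pm1}x$ exists.
\item[(S2)] $\Stab_\pm=D_\pm U_\pm$, where $D_\pm$ are invertible multiplication operators, while one of the operators $U_\pm-1$ strictly raises $|\bv^{(k)}|$ and the other strictly lowers it. In terms of the Chern roots $w$ of $\cN_+$,
\begin{equation}\label{eq:R0}
R^0:=D_-^{-1}D_+=\prod_{w}\hbar^{-1/2}\,\frac{1-\hbar w}{1-w}\,.
\end{equation}
\item[(S3)] Let $s=\sum_j s_j\bv^{(k)}_j$, with $s_j\in\Q$, be the $\sigma_k$-weight of the slope. Then $u^{-s}U_\pm u^{s}\to1$ both as $u\to0$ and as $u\to\infty$. This is the degree condition, which is strict for a generic slope.
\item[(S4)] Up to signs on the components of $X^{\sigma_k}$, the operator $\Stab_\pm^{-1}$ is adjoint, with respect to the Euler pairings, to the envelope $\Stab_\mp$ with the opposite polarization and slope.
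\end{itemize}
In particular the R-matrix has the Gauss decomposition
\begin{equation}\label{eq:Gauss}
R(u)=\Stab_-^{-1}\Stab_+=U_-(u)^{-1}R^0(u)\,U_+(u).
\end{equation}
None of these operators depends on $q$ or $z$.

\subsection{Vertex functions and difference equations}
Let $V^{(\tau)}$ and $\widehat V^{(\tau)}$ be the bare and the capped vertex with descendant $\tau$, and let $\Psi$ be the capping operator \cite[Section 7]{O}. In a basis of $H^*(X^{\sT},\Q)$ their entries belong to $\Q(\sT,q)[[z]]$. The operator $\Psi$ is invertible at $z=0$, and
\begin{equation}\label{eq:cap}
\widehat V^{(\tau)}=\Psi\,V^{(\tau)}.
\end{equation}
The capped vertex is a rational function of $z$ \cite{Sm,Z}. We write $\delta_k$ for the shift $a_k\mapsto qa_k$ and $\delta'_j$ for the shift $z_j\mapsto qz_j$.

\begin{theorem}[{\cite[Sections 8.1, 8.2 and Theorem 9.3.1]{O}, \cite{OS,Z}}]\label{Th:Ok}
The capping operator satisfies
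\begin{equation}\label{eq:diff}
\delta_k(\Psi)\,E_k=\mathbf S_k\Psi,\qquad \delta'_j(\Psi)\,L_j=\mathbf M_j\Psi .
\end{equation}
Here $L_j=\det V_j$, and $E_k$ is an invertible multiplication operator which on each component of $X^{\sT}$ is a monomial in $z$ times a class independent of $z$. The matrices $\mathbf S_k$, $\mathbf M_j$ are rational, and the operators $\nabla_k=\delta_k^{-1}\mathbf S_k$ and $\nabla'_j=(\delta'_j)^{-1}\mathbf M_j$ commute. For a suitable slope, and after a change of signs of the $z_j$,
\begin{equation}\label{eq:qKZ}
\Stab_+^{-1}\,\nabla_k\,\Stab_+=\delta_k^{-1}\,z^{\bv^{(k)}}R(u).
\end{equation}
\end{theorem}

The qKZ equations are $\nabla_k\Phi=\Phi$.

\subsection{Galois groups}
A difference module is a finite-dimensional $\F$-space with commuting bijective semilinear operators. A \emph{construction} of $\sK$ is a finite sum of spaces $\sK^{\otimes b}\otimes(\sK^*)^{\otimes c}$. It inherits the semilinear operators of $\sK$.

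\begin{definition}
The Galois group of a difference module structure on $\sK$ is the algebraic subgroup of $GL(\sK)$ which preserves every submodule of every construction. We denote by $G_k$ the Galois group of $\nabla_k$, by $G$ that of the system $\nabla_1,\dots,\nabla_n$, and by $\fg_k$, $\fg$ their Lie algebras.
\end{definition}

This is the intrinsic Galois group of Katz \cite{K1}, see \cite{An,DV}. Its comparison with the Picard-Vessiot group \cite{DVH} will not be needed. Clearly $G_k\subset G$. A semilinear operator which commutes with $\nabla$ permutes the $\nabla$-submodules of constructions, which gives the following.

\begin{lemma}\label{Lem:Normal}
If $\nabla$ commutes with $\nabla_1,\dots,\nabla_n$, then the Lie algebra of the Galois group of $\nabla$ is a submodule of $\operatorname{End}\sK$ for $\nabla_1,\dots,\nabla_n$. Hence it is normalized by $G$.
\end{lemma}

\section{Galois Groups from Stable Envelopes}\label{Sec:Gen}

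In this section $X$ is an arbitrary Nakajima variety. We begin with an elementary counterpart of Etingof's theorem \cite{E} for a matrix which does not depend on the step.

\begin{lemma}\label{Lem:Const}
Let $k_0\subset k_1$ be algebraically closed fields, and let $q\in k_1$ be transcendental over $k_0$. Let $B\in GL_m(k_0(u))$ be regular and invertible at $0$ and $\infty$. If a subspace $\mathcal W\subset k_1(u)^m$ satisfies $B(u)\mathcal W(u)=\mathcal W(qu)$, then it does not depend on $u$. In particular it is preserved by $B(u)$ and by $B(0)$.
\end{lemma}

\begin{proof}
Passing to an exterior power, we may assume that $\mathcal W$ is spanned by a polynomial vector $\omega(u)$ without zeros. Then $B(u)\omega(u)=f(u)\omega(qu)$ for a rational function $f$. The zeros and poles of $f$ are poles of $B^{\pm1}$, so they lie in $k_0^\times$. The value $f(0)$ is an eigenvalue of $B(0)$. Therefore $f\in k_0(u)$. Comparing leading terms, we see that $f(\infty)q^{\deg\omega}$ is an eigenvalue of $B(\infty)$. Thus $q^{\deg\omega}\in k_0$, and $\deg\omega=0$.
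\end{proof}

\begin{theorem}\label{Th:Gen}
Let $\F_k=\Bbbk(a_l:l\ne k)$. Let $H_k$ be the algebraic group generated by the torus of operators $\prod_j\zeta_j^{\bv^{(k)}_j}$ and by the values
$$
R^0(c),\qquad U_+(c),\qquad U_-(c)
$$
at all points $c\in\F_k^{\times}$ where they are regular and invertible. Then $G_k=D_+H_kD_+^{-1}$.
\end{theorem}

\begin{proof}
Let $\mathcal W$ be a submodule of a construction for the right hand side of \eqref{eq:qKZ}. Adjoin roots of $u$ and $q$ so that $u^s$ makes sense. Then $u^{-s}\mathcal W$ is a submodule for $\delta_k^{-1}B(u)$, where
$$
B(u)=\tilde z^{\,\bv^{(k)}}\,u^{-s}R(u)u^{s},\qquad \tilde z_j=q^{-s_j}z_j .
$$
The coefficients of $B$ lie in the field generated by the $\tilde z_j$, the characters of $\sT_0$ and the $a_l$ with $l\neq k$. The step $q$ is transcendental over this field. By (S3), \eqref{eq:R0} and \eqref{eq:Gauss}, the operators $B(0)$ and $B(\infty)$ are diagonal, with eigenvalues of the form $\hbar^{m/2}\tilde z^{\,\bv^{(k)}}$. So Lemma \ref{Lem:Const} applies, with a root of $u$ as the variable.

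The eigenvalues of $B(0)$ on a construction determine the grading by $\bv^{(k)}$. Hence $u^{-s}\mathcal W$ is graded, and it equals $\mathcal W$. We conclude that $\mathcal W$ is graded, defined over $\F_k$, and preserved by $R(u)$.

The Pl\"ucker vector $\omega$ of $\mathcal W$ is homogeneous for $|\bv^{(k)}|$, and $R^0U_+\omega=f\,U_-\omega$ for a scalar $f$. The two sides of this equation differ from $R^0\omega$ and $f\omega$ by terms whose degrees lie on opposite sides of the degree of $\omega$. These terms must vanish, so $U_\pm\omega=\omega$ and $R^0\omega=f\omega$. Since $\mathcal W$ does not depend on $u$, it is preserved by $H_k$.

Conversely, every $H_k$-stable subspace defined over $\F_k$ is a submodule. By Chevalley's theorem $H_k$ is the stabilizer of such subspaces. Thus $G_k=\Stab_+H_k\Stab_+^{-1}$. Finally, $U_+(u)$ is an $\F$-point of $H_k$.
\end{proof}

For a character $\chi$ of $\sT$ which is nontrivial on $\sA$, let $\cN_\chi$ be the summand of weight $\chi$ in $TX|_{X^{\sT}}$.

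\begin{corollary}\label{Cor:Diag}
We have $\bv^{(k)}_j\in\fg_k$ and $\ch_d(\cN_\chi)\in\fg$ for all $j,k,\chi$ and all $d\ge0$.
\end{corollary}

\begin{proof}
Multiplication operators commute with $D_+$, so $G_k$ contains the torus of Theorem \ref{Th:Gen} and the curve $c\mapsto R^0(cu)$. Therefore $\fg_k$ contains the Taylor coefficients of
$$
c\,\frac{\partial}{\partial c}\log R^0(cu)=\sum_{m\ge1}c^m(1-\hbar^m)\sum_{\chi,d}\chi^m\,m^d\,\ch_d(\cN_\chi),
$$
where $\chi$ runs over the weights of $\cN_+$. The sequences $m\mapsto\chi^mm^d$ are linearly independent, so each $\ch_d(\cN_\chi)$ is in $\fg_k$. Every tangent weight which is nontrivial on $\sA$ occurs in $\cN_+$ for some $k$.
\end{proof}

Let $\fd\subset\fg$ be the $\Q$-span of the functions $\bv^{(k)}_j$ and $\rk\cN_\chi$ on $X^{\sT}$. It contains the constants, since $\sum_k\bv^{(k)}=\bv$. It also contains all coefficients of the $\sT$-characters of $\cN_{kl}$ for $k\ne l$.

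\section{Irreducibility}\label{Sec:Irr}

In this section and the next we extend scalars to the algebraic closure of $\F$.

Call an ideal $J$ of the ring $\sK$ \emph{admissible} if for every $k$ it is preserved by both envelopes $\Stab_\pm$ for some polarization and slope. A $\fg$-stable ideal is admissible, because it is preserved by $D_\pm$ and by the unipotent elements $D_+U_\pm D_+^{-1}$ of $G$. The annihilator $J^\perp$ of an ideal $J$ is its orthogonal complement for each of the Euler pairings. By (S4) it is admissible if $J$ is.

Fix a site $k$ and a subtorus $\sT'\subset\sT$ of codimension one which does not contain $\sigma_k$. Choose integers $m>0$ and $b$ such that $\gamma'=m\gamma+b\sigma_k$ is a cocharacter of $\sT'$, and a sign $\varepsilon$ with $\varepsilon b\ge0$. We call a weight \emph{attracting} if it is positive on $\varepsilon\sigma_k$. Let $Y$ be a connected component of $X^{\sT'}$. The next lemma is a pole cancellation argument of the kind used throughout \cite{O}.

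\begin{lemma}\label{Lem:Pole}
Let $J$ be admissible, and let $F\subset Y$ be a component of $X^{\sT}$ with $J|_F\ne0$. Suppose that the normal bundle of $F$ in $Y$ has an attracting weight. Then $J|_{F'}\neq0$ for a component $F'\subset Y$ on which $|\bv^{(k)}|$ has changed strictly, in the direction of $U_\varepsilon-1$.
\end{lemma}

\begin{proof}
By Poincar\'e duality $J$ contains the class $\mathcal O_p$ of a point $p\in F$. Hence it contains $\xi=\Stab_\varepsilon(\mathcal O_p)$. If $x$ is in the support of $\xi$, then $\gamma'$ contracts $\pi(x)$ to the origin, by (S1). If also $x\in Y$, then $\pi(x)=0$. So $\xi|_Y$ has projective support, and its Euler characteristic is a Laurent polynomial on $\sT$.

Let us compute it by localization. Let $Z$ be the component of $X^{\sigma_k}$ through $p$, and let $\cN_{\rm rep}$ be the repelling half of its normal bundle. Up to a signed monomial, the contribution of $F$ is
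$$
\frac{\Lambda^\bullet(\cN_{F/Z}^*)\,\Lambda^\bullet(\cN_{\rm rep}^*)}{\Lambda^\bullet(\cN^*_{F/Y})}\bigg|_p,\qquad \Lambda^\bullet=\sum_i(-1)^i\Lambda^i .
$$
No weight of $\cN_{F/Z}$ is trivial on $\sT'$. The weights of $\cN_{\rm rep}$ which are trivial on $\sT'$ are exactly the repelling weights of $\cN_{F/Y}$. So the attracting weights of $\cN_{F/Y}$ produce a pole along $\sT'$. This pole has to cancel, and therefore $\xi|_{F'}\ne0$ for another component $F'\subset Y$. Now apply (S2).
\end{proof}

\begin{corollary}\label{Cor:Conn}
If $Y^{\sT}$ is finite, an admissible ideal contains the classes of all points of $Y^{\sT}$ or of none.
\end{corollary}

\begin{proof}
At most one point of $Y^{\sT}$ has no attracting weights in $Y$, since the repelling set of such a point is open in the irreducible variety $Y$. By repeated use of Lemma \ref{Lem:Pole}, an admissible ideal which is nonzero on $Y^{\sT}$ is nonzero at that point. This cannot hold for both $J$ and $J^\perp$.
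\end{proof}

For the Jordan quiver the fixed points are $n$-tuples of Young diagrams $\nu_1,\dots,\nu_n$. Let $x,y$ be the characters of the coordinates on the plane, and put
$$
V_\nu=\sum_{(i,j)\in\nu}x^iy^j\quad(i,j\geq0),\qquad P_\nu=1-(1-x)(1-y)V_\nu .
$$
Let a bar invert $x$ and $y$. If we omit the factor $a_l/a_k$, then \eqref{eq:Nkl} gives
\begin{equation}\label{eq:Jordan}
\begin{gathered}
\cN_{kl}=V_{\nu_l}+(xy)^{-1}\overline V_{\nu_k}-(1-x^{-1})(1-y^{-1})\overline V_{\nu_k}V_{\nu_l},\\
1-(1-x)(1-y)\,\cN_{kl}=\overline P_{\nu_k}P_{\nu_l}.
\end{gathered}
\end{equation}

\begin{lemma}\label{Lem:Sep}
The character $\cN_{kl}$ determines $\nu_k$ and $\nu_l$.
\end{lemma}

\begin{proof}
Let $\nu\ne\emptyset$. Since $P_\nu(x,1)=P_\nu(1,y)=1$, any factor of the polynomial $P_\nu$ is constant on the lines $x=1$ and $y=1$. So a nonconstant factor involves $x$, and its leading coefficient in $x$ vanishes at $y=1$. The leading coefficient of $P_\nu$ has the form $1-y^c$, with a simple zero at $y=1$. Thus $P_\nu$ is irreducible.

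The leading coefficient in $x$ of $\overline P_{\nu'}$ is a power of $y$. Hence $P_\nu$ is never associate to $\overline P_{\nu'}$ in the ring of Laurent polynomials. By the normalization on the two lines, it is associate to $P_{\nu'}$ only if $\nu=\nu'$. Apply unique factorization to \eqref{eq:Jordan}.
\end{proof}

\begin{proposition}\label{Prop:Irr}
In the cases (A), (B) and (C) the Lie algebra $\fg$ acts irreducibly on $\sK$.
\end{proposition}

\begin{proof}
Let $J$ be a $\fg$-stable subspace.

\emph{Case (A).} For a minuscule vertex $i$, the variety $\cM(\bv',e_i)$ is a point if $\omega_i-\sum\bv'_j\alpha_j$ is in the Weyl orbit of $\omega_i$, and it is empty otherwise \cite{N}. So $X^{\sA}=X^{\sT}$ is finite, and the functions $\bv^{(k)}_j$ separate its points. Therefore $J$ is an ideal. The fixed points of the connected projective variety $\pi^{-1}(0)$ are joined by chains of $\sT$-invariant curves, and $\sA$ acts nontrivially on each of these. Apply Corollary \ref{Cor:Conn} to the connected stabilizer $\sT'$ of each curve. We get $J=0$ or $J=\sK$.

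\emph{Case (B).} By Lemma \ref{Lem:Sep} the space $\fd$ separates the fixed points, so $J$ is an ideal. Suppose that two fixed points are obtained from the same tuple by adding a box at the site $k$ and at the site $l\neq k$ respectively. The two boxes give two length one quotients of the corresponding sum of monomial ideals. The pencil spanned by these quotients is an invariant curve joining the two points, and $\sA$ acts on it nontrivially. Such curves connect all fixed points: move all boxes to the last site, and then build a single row at the first. We finish as in case (A).

\emph{Case (C).} At most $\bv_j$ sites of type $j$ are nonempty, so there always is an empty site $r$ of type $j$. For it $\cN_{rk}=W^{(r)*}V^{(k)}_j$. The associative algebra generated by the operators of Corollary \ref{Cor:Diag} contains the projector to each locus with given $\bv^{(1)},\dots,\bv^{(n)}$. On this locus it therefore contains the classes $\ch_d$ of all weight summands of the tautological bundles. So this algebra is $\sK$, and $J$ is an ideal.

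Call a fixed point \emph{scattered} if $|\bv^{(k)}|\le1$ for all $k$. Such points are isolated in $X^{\sT}$, since $\cM(e_j,e_j)$ is a vector space with nonzero weights. We claim that a nonzero admissible ideal contains a scattered point.

Let the ideal be nonzero on a component $F$ where $|\bv^{(k)}|\ge2$. At a point of $F$ choose a weight vector $\eta\in V^{(k)}_j$ whose degree $d\ge2$ is maximal in $V^{(k)}$. Choose an empty site $r$ of type $j$. Let $\sT'$ be the kernel of the weight of the tangent vector $W^{(r)}\to\C\eta$, and let $Y\supset F$ be as above, with $r$ as the distinguished site. This weight is negative on $\gamma$ and zero on $\gamma'=\gamma+b\sigma_r$, so it is attracting. By Lemma \ref{Lem:Pole} the ideal is nonzero on some $F'\subset Y$ where $r$ is not empty.

The $\sT'$-character of $V$ is constant on $Y$. Hence the dimensions at the sites other than $k$ and $r$ are the same on $F'$ as on $F$, and so are the $\gamma'$-degrees of $V^{(k)}\oplus V^{(r)}$. For $\gamma'$ the module $V^{(r)}$ is generated in degree $d$, which is maximal. So it is one-dimensional, and $F'$ has more nonempty sites than $F$. The claim follows by iteration.

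Suppose now that two scattered points differ by exchanging a nonempty site $k$ with an empty site $r$ of the same type. They are joined by the projective line of framing maps from $W^{(k)}\oplus W^{(r)}$, which is fixed by $\sT'=\{a_k=a_r\}$. Since $\sT'$ contains $\gamma$, the space $V$ is concentrated in degree one on the corresponding $Y$. So $Y^{\sT}$ consists of scattered points. By Corollary \ref{Cor:Conn}, a nonzero admissible ideal contains all scattered points. Thus $J$ and $J^\perp$ cannot both be nonzero.
\end{proof}

\section{Computation of the Galois Group}\label{Sec:GL}

By Proposition \ref{Prop:Irr}, in our three cases $\fg$ is the sum of the scalars and an irreducible semisimple Lie algebra $\fs$. Fix a Cartan subalgebra of $\fg$ containing $\fd$. As in \cite{BH}, we look for an element of rank one.

We use the following fact \cite[Theorem 1.5]{K2}. An irreducible semisimple Lie algebra normalized by a pseudoreflection $g$ is $\mathfrak{sl}_N$ if $\det g\ne\pm1$, and it is $\mathfrak{sl}_N$ or $\mathfrak{sp}_N$ if $\det g=1$.

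\begin{lemma}\label{Lem:Edge}
i) If $\fd$ contains the characteristic function of an isolated fixed point, then $\fg=\mathfrak{gl}_N$.

ii) Suppose that $f\in\fd$ attains its minimum exactly at two isolated fixed points $p,p'$, which are separated by $\fd$. Then $p,p'$ are weight vectors, and their weights differ by a root $\beta$ of $\fs$. If the root vector $e_\beta$ has rank one, then $\fg=\mathfrak{gl}_N$.
\end{lemma}

\begin{proof}
In \emph{i)} the algebra $\fs$ is normalized by all matrices $\operatorname{diag}(c,1,\dots,1)$. In \emph{ii)} the lowest eigenspace of $f$ is an irreducible module over the centralizer of $f$, which gives the first statement. If $e_\beta$ has rank one, then either $\fs=\mathfrak{sl}_N$, or $\fs=\mathfrak{sp}_N$ and $\beta$ is long. In the latter case the weights of $p$ and $p'$ are opposite, so $f(p)+f(p')$ is twice the mean eigenvalue of $f$. Then $f$ is constant and $N=2$.
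\end{proof}

\subsection{Instanton moduli spaces}\label{Sec:B}
In case (B), formula \eqref{eq:Jordan} shows that the degree of $\cN_{12}$ in $x$ is less than $\bv-1$ unless $\nu_2$ is a single row of length $\bv$. For that tuple $\cN_{12}=1+x+\dots+x^{\bv-1}$. So the coefficient of $x^{\bv-1}$ in $\cN_{12}$ is the characteristic function of one fixed point, and $\fg=\mathfrak{gl}_N$.

\subsection{Arbitrary quivers with large framing}\label{Sec:C}
In case (C) choose for each vertex $j$ two disjoint sets $S_j,S'_j$ of $\bv_j$ sites of type $j$, and one more site $r_j$ of that type. Let $p$ and $p'$ be the scattered points whose sets of nonempty sites are $S=\bigcup S_j$ and $S'=\bigcup S'_j$. Put
$$
f_0=\sum_j\sum_{k\notin S_j\cup S'_j}\bv^{(k)}_j\ \geq 0 .
$$
On the locus $f_0=0$ all sites outside $S\cup S'$ are empty, and $V^{(k)}$ is concentrated at the vertex $i_k$. Let $m_k$ be its dimension.

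Call two distinct sites $k,l\in S\cup S'$ \emph{linked} if $C_{i_ki_l}\ne0$. On our locus the first two terms of \eqref{eq:Nkl} vanish unless $i_k=i_l=j$. In that case they equal $\cN_{r_jl}$ and $\cN_{kr_j}$ up to characters of $\sA$. So all coefficients of the character $C_{i_ki_l}V^{(k)*}V^{(l)}$ are restrictions of elements of $\fd$. Multiplication by a nonzero Laurent polynomial is injective. Hence for linked sites the same holds for the coefficients of $V^{(k)*}V^{(l)}$, and for their sum $m_km_l$. It also holds for $m_k^2$, because the $m_l$ of a given type have a fixed sum.

Thus some $f_1\in\fd$ restricts on the locus $f_0=0$ to
$$
\sum_k m_k(m_k-1)+\sum_{\substack{k\in S,\ l\in S'\\ \text{linked}}}m_km_l\ \geq0 .
$$
Since $Q$ is connected, this function vanishes only at $p$ and $p'$. So Lemma \ref{Lem:Edge} applies to $Mf_0+f_1$ for large $M$. The root vector which takes $p$ to $p'$ lowers $|\bv^{(k)}|$ by one for every $k\in S$. It therefore kills each component on which some site of $S$ is empty. As $|S|=|\bv|$, the only remaining component is $p$. The root vector has rank one, and $\fg=\mathfrak{gl}_N$.

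\subsection{Minuscule spin chains}\label{Sec:A}
In case (A) let $\lambda_k=\omega_{i_k}$ and let $\Omega_k$ be its Weyl orbit. The letter $\alpha$ denotes a root of the quiver, with $(\alpha,\alpha)=2$, and $\beta$ denotes a root of $\fs$. The set of fixed points is
$$
\cF=\cF(\mu)=\Big\{(\mu_1,\dots,\mu_n)\in\prod\Omega_k:\ \sum\mu_k=\mu\Big\},\qquad \mu_k=\lambda_k-\sum_j\bv^{(k)}_j\alpha_j .
$$
By \eqref{eq:Nkl} we have $\rk\cN_{kl}=(\lambda_k,\lambda_l)-(\mu_k,\mu_l)$. So $\fd$ contains the coordinates of the $\mu_k$ and the products $(\mu_k,\mu_l)$.

All pairings $(\mu_k,\alpha)$ belong to $\{0,\pm1\}$. If $(\mu_k,\alpha)=1$ and $(\mu_l,\alpha)=-1$, we may replace $\mu_k,\mu_l$ by $\mu_k-\alpha,\mu_l+\alpha$. We call this a \emph{move} of type $(k,l,\alpha)$. In type $A$ the first part of the next lemma is Ryser's interchange theorem \cite{Ry}.

\begin{lemma}\label{Lem:Comb}
i) For any $\mu$, the set $\cF(\mu)$ is connected by moves.

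ii) Let $\mu$ be interior. Then $\cF$ affinely spans the subspace $\sum\mu_k=\mu$. Moreover, every root of a simple system for which $\mu$ is dominant occurs in some move.
\end{lemma}

\begin{proof}
Both statements are invariant under the Weyl group, so let $\mu$ be dominant. Then a site with $(\mu_k,\alpha_j)=-1$ can always be raised by a move, since some other site has pairing $1$ with $\alpha_j$. In this way we reach a point with $\mu_1=\lambda_1$, and \emph{i)} follows by induction on $n$.

For \emph{ii)} we first show that for all $k,j$ there is a point of $\cF$ with $(\mu_k,\alpha_j)=-1$. The weight $\lambda_k-\sum_i\alpha_i$ lies in $\Omega_k$, as one sees by applying the simple reflections in the order of their distance from $i_k$. Put it at the site $k$, and put highest weights elsewhere. The total weight $\nu$ satisfies $\nu\ge\mu$, because all $\bv_i>0$. As long as $\nu\neq\mu$, some $\alpha_i$ in the support of $\nu-\mu$ has $(\nu,\alpha_i)\geq(\nu-\mu,\alpha_i)>0$, and we can lower one of the sites by $\alpha_i$. We arrive at a point of $\cF$ with $\bv^{(k)}_j>0$.

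Choose such a point with minimal $|\bv^{(k)}|$. The site $k$ can be raised by a move with some simple root. By minimality this root is $\alpha_j$. This proves our assertion, and also the last statement of \emph{ii)}.

Now let $\ell=\sum_k(\xi_k,\mu_k)$ be equal to a constant $c$ on $\cF$. We must show that all $\xi_k$ are equal. At each point of $\cF(\mu+\alpha_j)$ at least two sites have pairing $1$ with $\alpha_j$. Call them active. For an active site $m$ we have $(\xi_m,\alpha_j)=\ell-c$ at that point.

Two points of $\cF(\mu+\alpha_j)$ related by a move at the sites $k,l$ have a common active site. This is clear if some site other than $k,l$ is active. Otherwise both $k$ and $l$ are active, and they remain so, because the move changes their pairings with $\alpha_j$ by opposite amounts. By \emph{i)}, the number $(\xi_m,\alpha_j)$ is the same for all sites which are active somewhere. By the assertion above, these are all sites.
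\end{proof}

Each $p\in\cF$ is the unique maximum of the function $\sum_k(\mu_k(p),\mu_k)\in\fd$. So the fixed points form a weight basis for $\fs$, and their weights are distinct vertices of the weight polytope. Thus $\sK$ is a minuscule representation of $\fs$. We identify $\cF$ with its set of weights. The elements of $\fd$ are then affine functions on $\cF$.

Let $p\to p'$ be a move of type $(k,l,\alpha)$. Distinct elements of $\Omega_m$ are at squared distance at least $2$. Hence the function
$$
\sum_m\big(|\mu_m-\mu_m(p)|^2+|\mu_m-\mu_m(p')|^2\big)\in\fd
$$
is minimal exactly at $p$ and $p'$. So $[p,p']$ is an edge of the weight polytope, and $\beta=p'-p$ is a root of $\fs$. Put
$$
\cF_\beta=\{x\in\cF:\ x+\beta\in\cF\}.
$$
If $\cF_\beta=\{p\}$, then $\fg=\mathfrak{gl}_N$ by Lemma \ref{Lem:Edge}. Every element of $\fd$ has the same increment on all the steps $x\to x+\beta$. In particular all these steps are moves of type $(k,l,\alpha)$.

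The module of weight $\nu\in\Omega_k$ is a graded quotient of an indecomposable projective module over the preprojective algebra, and the lowest weight corresponds to the projective module itself. The latter lives in degrees $1,\dots,h-1$, where $h$ is the Coxeter number, and it has a simple socle in degree $h-1$ \cite{BBK}.

\begin{lemma}\label{Lem:Control}
i) The functions $b_m=(\mu_m,\alpha)$, $m=1,\dots,n$, are constant on $\cF_\beta$.

ii) Let $\alpha=\alpha_j$ be simple. Then the move adds a vector of some degree $d$ to $V^{(k)}$ and removes a socle vector of some degree $d'$ from $V^{(l)}$. The difference $d'-d$ is constant on $\cF_\beta$.
\end{lemma}

\begin{proof}
On $\cF_\beta$ we have $b_k=1$ and $b_l=-1$. For other $m$ the increment of $(\mu_k,\mu_m)$ is $-b_m$. This proves \emph{i)}.

Record the degree $d$ by $y^d$. For a single site of weight $\nu$, consider the complex $V_j\to W_j\oplus\bigoplus_{i\sim j}V_i\to V_j$ of \cite{N}. Its graded Euler characteristic
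$$
\Pi=W_j+\sum_{i\sim j}V_i-(y+y^{-1})V_j
$$
equals $(\nu,\alpha_j)$ at $y=1$. The second map is onto. The kernel of the first map gives quotients of $V$ of weight $\nu+\alpha_j$, and the middle cohomology gives extensions of weight $\nu-\alpha_j$. These two weights cannot both lie in a minuscule orbit. So the move has the stated form, and before it $\Pi^{(k)}=y^{d-1}$ and $\Pi^{(l)}=-y^{d'+1}$. By \eqref{eq:Nkl}, up to a fixed power of $y$, the graded character of $\cN_{kl}$ changes by
$$
y^{-d}\,\Pi^{(l)}(y)-y^{d'}\,\Pi^{(k)}(y^{-1})+y^{d'-d}(y+y^{-1})=y^{d'-d}(y^{-1}-y).
$$
The coefficients of this character belong to $\fd$, which proves \emph{ii)}.
\end{proof}

\begin{proposition}\label{Prop:A}
In case (A) we have $\fg=\mathfrak{gl}_N$.
\end{proposition}

\begin{proof}
For the quiver $A_1$ the functions $b_m$ separate points, so $\cF_\beta=\{p\}$. Assume from now on that $Q$ has at least two vertices.

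Let $n=2$. Since $|\mu_1|$ and $|\mu-\mu_1|$ are constant, so is $(\mu,\mu_1)$. Lemma \ref{Lem:Comb} then gives $\mu=0$. The move of type $(1,2,\alpha_{i_1})$ from $p=(\lambda_1,-\lambda_1)$ has $d=1$ and $d'=h-1$. By Lemma \ref{Lem:Control} we have $d=1$ on all of $\cF_\beta$. So the first site is empty there, and $\cF_\beta=\{p\}$.

Let $n\ge3$ and suppose that $\fs\ne\mathfrak{sl}_N$. The list of minuscule representations leaves three possibilities.

\smallskip
\emph{1. The algebra $\fs$ is not simple, or $\sK$ is a spin representation of type $B$.} Then $\cF$ is affinely a product $\cF_1\times\cF_2$ of sets with at least two points. Each move is an edge, so it changes only one factor. Both kinds of moves occur, by connectivity. For a move $(k,l,\alpha)$ in the first factor, $\cF_\beta$ contains a copy of $\cF_2$. So the affine functions $b_m$ are not changed by any move $(k',l',\alpha')$ in the second factor, which means that $(\alpha,\alpha')=0$. The Dynkin diagram is connected, so all roots of the simple system in Lemma \ref{Lem:Comb} occur in the same factor. A root which occurs in the other factor is orthogonal to all of them, which is absurd.

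\smallskip
\emph{2. $\sK$ is $\Lambda^s\C^m$ with $2\le s\le m-2$, a half-spin representation of type $D_m$ with $m\ge5$, or a minuscule representation of $E_6$ or $E_7$.} In the first two cases we may take $\beta=e_1-e_2$ in the standard coordinates. An affine function constant on $\cF_\beta$ then depends only on the first two coordinates, which run over the vertices of a square. In the last two cases $\cF_\beta$ spans an affine hyperplane. So for any move the image of $b=(b_1,\dots,b_n):\cF\to\{0,\pm1\}^n$ is an affine image of the vertices of a square, or lies on a line.

By Lemma \ref{Lem:Comb} this image spans the hyperplane $\sum b_m=(\mu,\alpha)$. Therefore $n=3$, and $b(\cF)$ consists of the four vertices of a parallelogram. It contains a permutation of $(1,-1,(\mu,\alpha))$, and it is stable under exchanging an entry $1$ with an entry $-1$.

If $(\mu,\alpha)=\pm1$, we get three vertices, and the fourth would have an entry $\pm3$. So $(\mu,\alpha)=0$ for every move, and $\mu=0$. Now $b(\cF)$ consists of two opposite pairs of permutations of $(1,-1,0)$. Hence some $b_m$ never vanishes. Since $\cF(0)$ is invariant under the Weyl group, the elements of $\Omega_m$ have odd pairing with every root. This is impossible for three roots $\alpha',\alpha'',\alpha'+\alpha''$.

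\smallskip
\emph{3. $\sK$ is the vector representation of $\mathfrak{sp}_N$ or $\mathfrak{so}_N$, with $N$ even.} Then $\cF$ has a central symmetry $p\mapsto\bar p$, and $\mu_k(p)+\mu_k(\bar p)=2c_k$ does not depend on $p$. The equality $|\mu_k(p)|=|\mu_k(\bar p)|$ says that $(\mu_k,c_k)$ is constant. So $c_k=0$ by Lemma \ref{Lem:Comb}. Thus $\mu_k(\bar p)=-\mu_k(p)$, $\mu=0$ and $\Omega_k=-\Omega_k$.

Let $j=i_1$. Take any $p$ with $\mu_1=\lambda_1$ and any move $p\to p'$ of type $(1,l,\alpha_j)$. Such a move exists because $\mu=0$, and it has $d=1$. The move $\overline{p'}\to\bar p$ has the same root $\beta$. It brings the first site to the lowest weight, so it has $d=h-1$ and $d'-d\le0$. By Lemma \ref{Lem:Control} the first move has $d'=1$. Therefore $V^{(l)}$ is one-dimensional at $p$, and $i_l=j$.

In particular there is a second site $l$ of type $j$. Both $\lambda$ and $2\lambda_1$ lie in the root lattice, so the remaining sites can be given total weight zero. Hence we may choose $p$ with $\mu_1=\lambda_1$ and $\mu_l=-\lambda_1$. At this point $V^{(l)}$ is projective, and by the previous paragraph it is one-dimensional. This happens only for $A_1$.
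\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Th:Main}
In the cases (A), (B) and (C) the Galois group of the qKZ system is $GL_N$. The same holds for the single qKZ equation in any one of the variables $a_k$.
\end{theorem}

\begin{proof}
The first statement was proved in Sections \ref{Sec:B}--\ref{Sec:A}. By Lemma \ref{Lem:Normal}, $\fg_k$ is an ideal of $\mathfrak{gl}_N$. It contains the functions $\bv^{(k)}_j$. They are nonnegative and nonconstant (in case (A) by Lemma \ref{Lem:Comb}), so they are neither scalar nor traceless. Hence $\fg_k=\mathfrak{gl}_N$.
\end{proof}

\noindent\textbf{Example.} For $T^*Gr(2,4)$ the fixed points are given by occupation numbers $m_k\in\{0,1\}$ with $m_1+\dots+m_4=2$. The functions $m_k$ alone would be consistent with the group $GL_4$ acting on $\Lambda^2\C^4$. But $\rk\cN_{12}=m_1+m_2-2m_1m_2$, so $\fd$ contains the rank one projector $m_1m_2$, and the group is $GL_6$.

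\section{Identities between Vertex Functions}\label{Sec:Id}

Throughout this section $X$ belongs to one of the families (A), (B), (C).

\subsection{Scalar equations}

\begin{corollary}
Let $\ell\in\sK^*$ be any nonzero covector. For solutions $\Phi$ of $\nabla_k\Phi=\Phi$, the function $\Upsilon=\langle\ell,\Phi\rangle$ satisfies an irreducible scalar difference equation of order $N$ in $a_k$. The map $\Phi\mapsto\Upsilon$ is a bijection onto the solutions of this equation, and $\Phi$ is a linear combination of $\Upsilon,\delta_k\Upsilon,\dots,\delta_k^{N-1}\Upsilon$ with coefficients in $\sK$.
\end{corollary}

\begin{proof}
By Theorem \ref{Th:Main} the $\nabla_k$-module $\sK^*$ is simple. So $N$ consecutive shifts of $\ell$ form a basis.
\end{proof}

For partial flags this applies to the weighted sum which defines the qKZ/tRS correspondence in Section 5 of \cite{KZ}.

\subsection{Algebraic independence}
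Here we take for $\Bbbk$ the field of fractions of $\Q(\sT_0,q)[[z]]$. So the coefficients of a relation are rational in $a$, but may involve arbitrary series in $z$ which do not depend on $a$.

\begin{theorem}\label{Th:Ind}
The determinant $\Delta=\det\Psi$ belongs to $\F$. The ideal of polynomial relations over $\F$ between the $N^2$ matrix elements of $\Psi$ is generated by the relation $\det\Psi=\Delta$.
\end{theorem}

\begin{proof}
By Theorem \ref{Th:Ok}, the ratio $\delta_k(\Delta)/\Delta=\det\mathbf S_k/\det E_k$ is a monomial in $z$ times a function independent of $z$. It is also a power series with nonzero constant term, so it is independent of $z$. Hence $\Delta/\Delta|_{z=0}$ is invariant under all $\delta_k$, and it lies in $\Bbbk$.

Fix $k$, and let $\mathsf E$ be the space $\sK$ with the operator $\delta_k^{-1}E_k$. Call a module triangular if it has a complete flag of submodules. A complete flag of ideals in $H^*(X^{\sT},\Q)$ shows that $\mathsf E$ is triangular. By \eqref{eq:diff}, the relations of degree at most $d$ form a submodule of $\operatorname{Sym}^{\le d}(\sK^*\otimes\mathsf E)$. The Cauchy formula writes this module as
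\begin{equation}\label{eq:Cauchy}
\bigoplus_i\mathsf S_i\otimes\mathsf M_i ,
\end{equation}
where the $\mathsf S_i$ are Schur functors of $\sK^*$, pairwise nonisomorphic over $SL(\sK)$, and the $\mathsf M_i$ are triangular. (Powers of $\det\sK^*$ are absorbed in the $\mathsf M_i$.)

We claim that every submodule of such a sum has the form $\bigoplus\mathsf S_i\otimes\mathsf M'_i$. By Theorem \ref{Th:Main}, the irreducible representations of $GL(\sK)$ are simple difference modules. So a simple submodule of \eqref{eq:Cauchy} is isomorphic to $\mathsf S_i\otimes\mathsf L$ for some $i$ and some $\mathsf L$ of rank one. Its embedding is given by a map $\mathsf L\to\bigoplus_j\mathsf S_i^*\otimes\mathsf S_j\otimes\mathsf M_j$. All irreducible summands of the $\mathsf S_i^*\otimes\mathsf S_j$ have dimension greater than one, except for the scalars in $\mathsf S_i^*\otimes\mathsf S_i$. Only the latter can contribute a composition factor of rank one. So the embedding comes from an inclusion $\mathsf L\subset\mathsf M_i$. Dividing by $\mathsf S_i\otimes\mathsf L$, we obtain the claim by induction.

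Thus the ideal of relations is stable under $SL(\sK)$. Its zero set is a nonempty invariant subset of the hypersurface $\det=\Delta$, which is a single orbit.
\end{proof}

\begin{corollary}\label{Cor:Vertex}
i) Let $m<N$, and let $V^{(\tau_1)},\dots,V^{(\tau_m)}$ be linearly independent over $\Q(\sT,q,z)$. Then their $mN$ components are algebraically independent over $\F$. In particular this holds for the $N$ components of the vertex $V^{(1)}$.

ii) Let $\tau_1,\dots,\tau_N$ give a basis of the localized K-theory of $X$. Every polynomial relation over $\F$ between components of vertices with descendants follows from the linear relations $\sum_\tau c_\tau V^{(\tau)}=0$ with rational coefficients and from the one relation which gives the value $\det(V^{(\tau_1)},\dots,V^{(\tau_N)})\in\F$.
\end{corollary}

\begin{proof}
By \eqref{eq:cap} we have $V^{(\tau)}=\Psi^{-1}\widehat V^{(\tau)}$, and the vector $\widehat V^{(\tau)}$ is rational. By Theorem \ref{Th:Ind}, $\Psi^{-1}$ is a generic matrix with a given determinant. Since $SL_N$ is transitive on $m$-tuples of independent vectors, we get \emph{i)}.

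In \emph{ii)} the vectors $\widehat V^{(\tau_i)}$ form a basis, as one sees at $z=0$. So the linear relations express every vertex through the $V^{(\tau_i)}$. The latter form a generic matrix with a given determinant.
\end{proof}

\noindent\textbf{Example.} For the cotangent bundle to a partial flag variety, the fixed point components of $V^{(1)}$ are, up to explicit prefactors, the tRS eigenfunctions of Section 4 of \cite{KZ}. These series are algebraically independent. For $T^*\mathbb P^1$ they are two Heine series ${}_2\phi_1$, cf.\ \cite{R1}. For $T^*Gr(2,4)$ the six series satisfy no Pl\"ucker relation. This is in contrast with the determinantal formula for the cohomological $J$-function of the Grassmannian itself \cite{BCK}.

\subsection{Dynamical equations}
Finally we take $\Bbbk=\Q(\sT_0,q,z)$ and turn to the equations of \cite{OS}.

\begin{theorem}
For every vertex $j$, the Galois group of the quantum difference equation $\nabla'_j\Phi=\Phi$ in the K\"ahler parameter $z_j$ contains $SL_N$.
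\end{theorem}

\begin{proof}
By Lemma \ref{Lem:Normal} and Theorem \ref{Th:Main}, its Lie algebra is an ideal of $\mathfrak{gl}_N$. So it is enough to find a point of the group, over some extension of $\F$, no positive power of which is a scalar.

Let $\mathcal W$ be a $\nabla'_j$-submodule of a construction. By \eqref{eq:diff}, the space $\Psi^{-1}\mathcal W$ is preserved by $(\delta'_j)^{-1}L_j$. Write its Pl\"ucker vector as $\omega=\sum_{d\ge0}\omega_dz_j^d$ with $\omega_0\ne0$. Then $L_j\omega=f\,\delta'_j(\omega)$ for an invertible power series $f$ in $z_j$. After multiplying $\omega$ by a suitable series we may assume that $f=f(0)$. Then $L_j\omega_d=f(0)q^d\omega_d$. The eigenvalues of $L_j$ do not involve $q$, so $\omega=\omega_0$, and $L_j$ preserves $\Psi^{-1}\mathcal W$.

Thus $\Psi L_j\Psi^{-1}$ is a point of the Galois group. The $\sA$-weight $\prod_ka_k^{\bv^{(k)}_j}$ of $L_j$ is not constant on $X^{\sT}$, so no positive power of this element is a scalar.
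\end{proof}

\end{document}
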